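\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\be}{\mathbf{1}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\SFPdim}{SFPdim}

\begin{document}

\title{Traces and the Verlinde fiber functor in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Etingof, Ostrik and Venkatesh
that the Verlinde fiber functor of a symmetric fusion category is unique.
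An isomorphism between two such functors is obtained as a common eigenvector
of commuting operators on a finite dimensional vector space. We also derive
their decomposition formula for this functor from the trace of a root of unity.
\end{abstract}

\maketitle

\section{Introduction}

Fix a symmetric fusion category $\C$ over an algebraically closed field $\kk$
of positive characteristic $p$. Ostrik \cite{O} constructed a symmetric tensor
functor $F$ from $\C$ to the Verlinde category $\Ver_p$. Etingof, Ostrik and
Venkatesh showed that $F$ is unique up to isomorphism, and expressed the
multiplicities of simple objects in $F(X)$ through the usual and super
Frobenius-Perron dimensions of $X$ (\cite{EOV}, Theorems 2.6 and 5.1).
We give short proofs of both statements, using no result of \cite{EOV}.

The substantial statement is uniqueness. In \cite{EOV}, two functors $F,G$ are
compared through the commutative algebras defined by their right adjoints.
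That proof uses the description of the image of a tensor functor as a category
of modules, a Nullstellensatz in $\Ver_p$, the classification of fusion
subcategories of $\Ver_p$, and the triviality of its autoequivalences, which
comes from tilting modules for $SL_2$. Uniqueness has since been extended well
beyond fusion categories (\cite[Theorem 1.1]{CEO1},
\cite[Theorem 7.3.1]{CEO2}, \cite{CFNO}), as a part of commutative algebra in
tensor categories \cite{Co}; we do not treat these extensions. For fusion
categories, the shortest route of this kind that we know is to construct
Deligne's commutative algebra $\int^X F(X)\otimes G(X)^*$ in $\Ver_p$
(cf.\ \cite[Section 8]{De}), show that it represents tensor isomorphisms, and
find a homomorphism from it to $\be$ by dividing by a nilpotent ideal.

Our proof needs no algebras, modules or ideals in a tensor category. Partial
traces define commuting operators on the vector space of natural
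transformations $F\to G$, and we show that \emph{every common eigenvector is,
after rescaling, an isomorphism of tensor functors}.

The closest earlier argument is the one for functors to vector spaces in
M\"uger's appendix \cite[B.4]{M} (see also \cite{B}), and we borrow from it the
idea of testing natural transformations by traces. It relies on the fact that
linear maps $U\otimes V\to U'\otimes V'$ are spanned by tensor products of
maps, which is false in $\Ver_p$. What we add is that the remaining morphisms
cause no trouble: averaging over $S_{p-1}$ shows that a common eigenvector
vanishes on them automatically. The idea that uniqueness should come from the
vanishing of symmetric powers in $\Ver_p$ is that of \cite{EOV}. We include a
proof of this vanishing.

Section 2 collects the facts we need about $\Ver_p$ and states the uniqueness
theorem, which is proved in Section 3. The decomposition formula is the
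subject of Section 4.

\section{Preliminaries}

Our terminology follows \cite{EGNO}. Tensor functors are $\kk$-linear, and we
suppress their structure isomorphisms. The categorical trace is denoted by
$\tr$.

\subsection{The Verlinde category}

For $1\le r\le p$, let $J_r$ be the representation of $\Z/p\Z$ over $\kk$ given
by a unipotent Jordan block of size $r$; thus $J_p$ is the regular
representation. The category $\Ver_p$ is obtained from $\Rep_\kk(\Z/p\Z)$ by
dividing the morphism spaces by the kernels of the pairings
\begin{equation}\label{pairing}
\Hom(U,V)\times \Hom(V,U)\to \kk,\qquad (\eta,f)\mapsto \tr(\eta f),
\end{equation}
so these pairings are nondegenerate in $\Ver_p$. It is a symmetric fusion
category, in which projective modules become zero, and whose simple objects are
the images $L_1=\be,L_2,\dots,L_{p-1}$ of $J_1,\dots,J_{p-1}$
(see \cite[3.2]{O}).

The next lemma is known (\cite{V}). The statement about $\Z/p\Z$-modules in its
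proof is classical, and goes back to Almkvist and Fossum \cite{AF}.

\begin{lemma}\label{sym}
If $2\le r\le p-1$, then $\sum_{\sigma\in S_{p-1}}\sigma$ acts by zero on
$L_r^{\otimes (p-1)}$.
\end{lemma}

\begin{proof}
On $J_r^{\otimes (p-1)}$ this operator factors through $S^{p-1}J_r$. So it is
enough to show that $S^nJ_r$ is projective for $p-r<n<p$, which we do by
descending induction on $r$. For $r=p$, the group $\Z/p\Z$ permutes the
monomials of degree $n$ freely, since a fixed monomial has degree divisible by
$p$. For $r<p$, multiplication by a nonzero invariant vector of $J_{r+1}$ gives
an exact sequence
$$
0\to S^{n-1}J_{r+1}\to S^nJ_{r+1}\to S^nJ_r\to 0.
$$
The first two terms are projective by induction, hence also injective. So the
sequence splits and $S^nJ_r$ is projective.
\end{proof}

\subsection{Fiber functors}

A \emph{Verlinde fiber functor} is a symmetric tensor functor $\C\to\Ver_p$.
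Such a functor exists by \cite{O}, but our arguments do not use this.

\begin{theorem}[\cite{EOV}, Theorem 2.6]\label{unique}
Any two symmetric tensor functors $F,G:\C\to \Ver_p$ are isomorphic as tensor
functors.
\end{theorem}

A morphism of tensor functors between rigid categories is always invertible
(\cite[Proposition 1.13]{DM}; the inverse of $\eta_X$ is the transpose of
$\eta_{X^*}$). So we have to find a natural transformation $\eta:F\to G$ with
$\eta_\be=\id$ and $\eta_{X\otimes Y}=\eta_X\otimes \eta_Y$.

\section{Uniqueness of the fiber functor}

\subsection{Twisted traces}

For $X\in \C$ put
$$
H(X)=F(X)\otimes G(X)^*,\qquad M(X)=\Hom(G(X),F(X))=\Hom(\be,H(X)).
$$
We identify $H(X\otimes Y)$ with $H(X)\otimes H(Y)$. For $f\in M(X)$ and
$g\in M(Y)$, the element $f\otimes g\in M(X\otimes Y)$ is then the same in both
descriptions of $M$. Write $1$ for $\id_\be\in M(\be)$.

\begin{definition}
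A \emph{twisted trace} is a collection of linear forms $t:M(X)\to \kk$,
$X\in\C$, such that
\begin{equation}\label{cyc}
t(F(a)\,b)=t(b\,G(a))\quad\text{for all } a:X\to Y,\ \ b:G(Y)\to F(X).
\end{equation}
\end{definition}

Since \eqref{pairing} is nondegenerate, any collection of linear forms on the
spaces $M(X)$ can be written as
$$
t(f)=\tr(\eta_Xf)
$$
for unique morphisms $\eta_X:F(X)\to G(X)$. Condition \eqref{cyc} then reads
$\tr(\eta_YF(a)b)=\tr(G(a)\eta_Xb)$, and says exactly that $\eta$ is natural.
As $\C$ is semisimple, the space $N$ of twisted traces is therefore
$\bigoplus_X\Hom(F(X),G(X))$, where $X$ runs over the simple objects. Thus $N$
is finite dimensional, and it is nonzero because of the summand $X=\be$.

If $a$ is an isomorphism, \eqref{cyc} gives $t(F(a)fG(a)^{-1})=t(f)$. Take for
$a$ a permutation $\sigma$ of the factors of $X_1\otimes\dots\otimes X_n$.
Since $F$ and $G$ are symmetric, we get
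\begin{equation}\label{perm}
t(\sigma\circ f)=t(f)\quad\text{for all }
f:\be\to H(X_1)\otimes\dots\otimes H(X_n),
\end{equation}
where $\sigma$ now permutes the factors $H(X_i)$.

\begin{lemma}\label{eigen}
There is a twisted trace $t$ such that $t(1)=1$ and $t(f\otimes g)=t(f)t(g)$
for all $X,Y\in\C$, $f\in M(X)$, $g\in M(Y)$.
\end{lemma}

\begin{proof}
For $g\in M(Y)$ and $t\in N$ put $(T_gt)(f)=t(f\otimes g)$. Applying
\eqref{cyc} to $a\otimes\id$ and $b\otimes g$, we see that $T_gt\in N$. The
operators $T_g$ commute, since
$t(f\otimes g\otimes g')=t(f\otimes g'\otimes g)$ by \eqref{perm}. As $\kk$ is
algebraically closed, they have a common eigenvector $t\ne0$, say
$$
t(f\otimes g)=t(f)\lambda(g).
$$
Setting $f=1$ gives $t=t(1)\lambda$. Hence $t(1)\neq 0$, and after rescaling
$t(1)=1$ and $t=\lambda$.
\end{proof}

\subsection{Proof of Theorem \ref{unique}}

Let $t$ be as in Lemma \ref{eigen}, and let $\eta:F\to G$ be the corresponding
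natural transformation. Then $\eta_\be=\id$, since $t(1)=1$. By nondegeneracy
of \eqref{pairing}, the equality $\eta_{X\otimes Y}=\eta_X\otimes\eta_Y$ amounts
to
\begin{equation}\label{goal}
t(h)=\tr((\eta_X\otimes\eta_Y)h)\quad\text{for all } h\in M(X\otimes Y).
\end{equation}
View $h$ as a morphism $\be\to H(X)\otimes H(Y)$. Decomposing $H(X)$ into
simple objects, we may assume by linearity that
$$
h=(u\otimes \id)\circ w,\qquad u:L_r\to H(X),\quad w:\be\to L_r\otimes H(Y).
$$
If $r=1$, then $h=u\otimes w$, and both sides of \eqref{goal} equal $t(u)t(w)$.

Let $r>1$; we show that both sides vanish. The right side is the composition of
$h$ with the tensor product of the morphisms $H(X)\to\be$ and $H(Y)\to\be$
corresponding to $\eta_X$ and $\eta_Y$. It is zero because $\Hom(L_r,\be)=0$.

For the left side, put $n=p-1$, and let
$w_n:\be\to L_r^{\otimes n}\otimes H(Y)^{\otimes n}$ be $w^{\otimes n}$ with the
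factors $L_r$ moved to the front. By Lemma \ref{eigen} and \eqref{perm}, for
every permutation $\sigma\in S_n$ of these factors we have
$$
t(h)^n=t(h^{\otimes n})
=t\bigl(((u^{\otimes n}\circ\sigma)\otimes \id)\circ w_n\bigr).
$$
Summing over $\sigma$ and using Lemma \ref{sym}, we get $n!\,t(h)^n=0$. Since
$n<p$, it follows that $t(h)=0$. \qed

\begin{remark}
Conversely, an isomorphism of tensor functors gives a multiplicative twisted
trace. So such isomorphisms $F\to G$ are in bijection with the common
eigenlines of the operators $T_g$. There may be several. For example, if $p>2$
and $F=G$ is the inclusion of supervector spaces into $\Ver_p$, then the
supertrace gives the identity and the ordinary trace gives the parity
automorphism.
\end{remark}

\section{Decomposition of the image of an object}

\subsection{Dimensions}

Let $F:\C\to\Ver_p$ be a Verlinde fiber functor, let $X\in\C$, and write
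$F(X)=\bigoplus_{s=1}^{p-1}a_sL_s$. Tensor functors between fusion categories
preserve Frobenius-Perron dimensions (\cite[Section 4.5]{EGNO}). This gives
$a_1=\FPdim(X)$ when $p=2$, and from now on $p$ is odd.

Put $q=e^{\pi i/p}$ and $[s]=(q^s-q^{-s})/(q-q^{-1})$. We have
$L_2\otimes L_s\cong L_{s-1}\oplus L_{s+1}$, where $L_0=L_p=0$
(\cite[3.2]{O}). The positive numbers $[1],\dots,[p-1]$ satisfy the same
relations, so $\FPdim(L_s)=[s]$ by the Frobenius-Perron theorem. Thus
\begin{equation}\label{dims}
\FPdim(X)=\sum_s a_s[s],\qquad \SFPdim(X)=\sum_s(-1)^{s-1}a_s[s],
\end{equation}
where the second equality is the definition of the super Frobenius-Perron
dimension given in \cite{EOV}. By Theorem \ref{unique}, it does not depend
on $F$.

\subsection{The multiplicities}

Let $\Tr$ be the trace from $\Q(q)\cap\mathbb R$ to $\Q$.

\begin{theorem}[\cite{EOV}, Theorem 5.1]\label{formula}
For $1\le r\le p-1$,
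$$
a_r=\frac1{2p}\Tr\Bigl((q^{-r}-q^r)(q-q^{-1})
\bigl(\FPdim(X)-(-1)^r\SFPdim(X)\bigr)\Bigr).
$$
Equivalently, $a_r=\frac1p\Tr\bigl((q^{-r}-q^r)(q-q^{-1})d\bigr)$, where $d$ is
the sum of $a_s[s]$ over all $s$ of the same parity as $r$.
\end{theorem}

\begin{proof}
The two formulas agree by \eqref{dims}. For even $m$, the number $q^m$ is a
$p$-th root of unity, so $\Tr(q^m+q^{-m})$ equals $p-1$ if $2p$ divides $m$, and
$-1$ otherwise. If $1\le s\le p-1$ has the same parity as $r$, then $s\pm r$
are even, $|s-r|<2p$ and $0<s+r<2p$. Hence
\begin{align*}
\Tr\bigl((q^{-r}-q^r)(q-q^{-1})[s]\bigr)
&=\Tr(q^{s-r}+q^{r-s})-\Tr(q^{s+r}+q^{-s-r})\\
&=p\,\delta_{rs}.
\end{align*}
Multiply by $a_s$ and sum over these $s$.
\end{proof}

\begin{remark}
The proof in \cite{EOV} takes all Galois conjugates of \eqref{dims}, extends
$s\mapsto a_s$ to an odd function on $\Z/2p\Z$, and inverts a Fourier
transform. The computation above is the orthogonality relation behind that
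inversion, applied directly.
\end{remark}

\end{document}
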